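# A Short Proof That Two Commutators Agree

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kearnes and Szendrei proved that the symmetric commutator equals the linear commutator in every variety satisfying a nontrivial idempotent Mal'cev condition. We give a short proof, in which a Taylor term is applied directly to a sum of matrices so that one summand vanishes. The only combinatorial tool is a shortest path in a directed graph. We also recover their quasi-affine and affine representations of abelian algebras.

## 1 Introduction

Outside congruence modular varieties, where the theory of [2] applies, the natural definitions of a commutator need not agree. The term condition is convenient because it is tested on one $2\times 2$ matrix at a time. The linear commutator, which grew out of Quackenbush's description of quasi-affine algebras [7], involves sums of arbitrarily many matrices. It is harder to compute, but its vanishing has a clear meaning in terms of modules.

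Kearnes and Szendrei showed that a very weak hypothesis reconciles the two approaches. Their main result [4, Corollary 4.5] is that $[\alpha,\beta]_s=[\alpha,\beta]_\ell$ throughout any variety satisfying a nontrivial idempotent Mal'cev condition, so that the abelian algebras of such a variety are quasi-affine. Their proof encodes a shortest offending sum as a labelled graph with a matching. Three systems of cycles, one chosen by an extremal argument, are used to define an auxiliary four-place relation. After a case analysis of surgeries on the graph, this relation yields a congruence on a subalgebra of $\mathbf A^2$, which a Taylor term then rules out.

We know of no other proof of the full theorem, although there are later arguments for related results. Barto, Kozik and Stanovský [1] treat finite abelian algebras by means of absorption. Stronkowski and Stanovský [8] simplify the characterization of quasi-affine algebras. Closest to our subject is Moorhead's theorem [6, Theorem 3.2] that, in the presence of a Taylor term, $[\theta,\theta]$ equals the hypercommutator $[\theta,\theta]_H$. That result concerns a single congruence, and a commutator which a priori is only a lower bound for the linear one (see [5, Section 8]).

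In this paper we apply the Taylor term to the offending sum itself. We mark some entries of its matrices, namely those along a shortest path or those in one congruence class. Then we apply one polynomial to the marked entries and another to the rest. A Taylor identity makes one summand vanish, and induction finishes the argument. The matchings, cycle systems, surgeries, auxiliary relation and auxiliary congruence are not needed. The only result quoted in the proof of the main theorem (Theorem 4.2) is Taylor's theorem from [9].

Several ideas come from [4]: the description of the linear commutator by sums, the deletion of a degenerate matrix from a shortest sum, the two-valued labellings in the proof of Lemma 3.3 there, and the use of the Taylor identities one variable at a time. Moorhead [6, Lemma 3.1] also uses Taylor identities inside an induction on matrices. Our contribution is the marking of Lemma 3.1 and its direct use in Lemma 4.1.

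## 2 The Two Commutators

This section fixes the definitions and translates the linear commutator into a statement about sums. The material is from [4, Section 2], and we include proofs for completeness. Throughout, $\alpha$ and $\beta$ are congruences of an algebra $\mathbf A$.

Let $M(\alpha,\beta)$ be the subuniverse of $\mathbf A^{2\times2}$ generated by the matrices
$$\begin{bmatrix}a&a\\c&c\end{bmatrix}\text{ with }(a,c)\in\alpha,\qquad \begin{bmatrix}a&b\\a&b\end{bmatrix}\text{ with }(a,b)\in\beta .$$
Its members have their columns in $\alpha$ and their rows in $\beta$. It is closed under interchanging rows or columns, and transposition carries it onto $M(\beta,\alpha)$. A **side** of a matrix is a row or a column.

**Definition 2.1** For a congruence $\delta$, the relation $C(\alpha,\beta;\delta)$ means that each member of $M(\alpha,\beta)$ with one row in $\delta$ has both rows in $\delta$. The least such $\delta$ is the **commutator** $[\alpha,\beta]$. The **symmetric commutator** $[\alpha,\beta]_s$ is the least $\delta$ satisfying both $C(\alpha,\beta;\delta)$ and $C(\beta,\alpha;\delta)$. These two conditions say that whenever a side of a member of $M(\alpha,\beta)$ lies in $\delta$, so does the opposite side.

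Let $\mathbb ZA$ be the free abelian group with basis $A$. An **affine combination** is an integer linear combination whose coefficients sum to $1$. The affine combinations of elements of $A$ form an algebra $\mathbf A^*$, whose operations are $x-y+z$ and the multilinear extensions of the basic operations of $\mathbf A$. Let $\alpha^*$ be the kernel of the natural map $\mathbf A^*\to(\mathbf A/\alpha)^*$. Thus $(x,y)\in\alpha^*$ exactly when $y-x$ is a sum of differences $c-a$ with $(a,c)\in\alpha$.

**Definition 2.2** The **linear commutator** $[\alpha,\beta]_\ell$ is the restriction to $A$ of the congruence $[\alpha^*,\beta^*]$ of $\mathbf A^*$.

Write
$$\partial\begin{bmatrix}a&b\\c&d\end{bmatrix}=a-b-c+d,$$
and let $N\subseteq\mathbb ZA$ consist of all finite sums of elements $\partial M$ with $M\in M(\alpha,\beta)$. Interchanging columns negates $\partial M$, so $N$ is a subgroup. Since $M(\alpha,\beta)$ contains the constant matrices, it is closed under entrywise application of any unary polynomial of $\mathbf A$. The linear extension of such a polynomial to $\mathbb ZA$ therefore preserves $N$.

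**LEMMA 2.3** *For $u,v\in A$, we have $(u,v)\in[\alpha,\beta]_\ell$ if and only if $v-u\in N$. Consequently $[\alpha,\beta]_s\le[\alpha,\beta]_\ell\le\alpha\wedge\beta$.*

**Proof:** Let $\nu$ be congruence modulo $N$ on $A^*$. Fixing all but one argument of a basic operation in $A$ gives a linear map that preserves $N$. By multilinearity, this remains true when the fixed arguments are in $A^*$. Hence $\nu$ is a congruence of $\mathbf A^*$. We show that $\nu=[\alpha^*,\beta^*]$.

By multilinearity again, the affine combinations of members of $M(\alpha,\beta)$ form a subuniverse of $(\mathbf A^*)^{2\times2}$. Every pair in $\alpha^*$ has the form $(x,x)+\sum\big((a_i,c_i)-(a_i,a_i)\big)$ with $x\in A^*$ and $(a_i,c_i)\in\alpha$, so it is an affine combination of pairs in $\alpha$. The same holds for $\beta$. Our subuniverse thus contains the generators of $M(\alpha^*,\beta^*)$, and so $\partial$ maps $M(\alpha^*,\beta^*)$ into $N$. This gives $C(\alpha^*,\beta^*;\nu)$, whence $[\alpha^*,\beta^*]\le\nu$.

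Conversely, let $x\in A^*$, and let $M\in M(\alpha,\beta)$ have entries $a,b,c,d$. The affine combination
$$\begin{bmatrix}x&x\\x&x\end{bmatrix}+\begin{bmatrix}a&a\\a&a\end{bmatrix}-\begin{bmatrix}a&b\\a&b\end{bmatrix}-\begin{bmatrix}a&a\\c&c\end{bmatrix}+\begin{bmatrix}a&b\\c&d\end{bmatrix}=\begin{bmatrix}x&x\\x&x+\partial M\end{bmatrix}$$
belongs to $M(\alpha^*,\beta^*)$. Hence $(x,x+\partial M)\in[\alpha^*,\beta^*]$, and transitivity gives $\nu\le[\alpha^*,\beta^*]$.

If one side of $M$ lies in $\nu$, then so does the opposite side, because $\partial M\in N$. This proves the first inequality. The second holds because the natural maps from $\mathbb ZA$ to $\mathbb Z(A/\alpha)$ and $\mathbb Z(A/\beta)$ vanish on $N$. $\square$

## 3 Marking a Sum of Matrices

No identities are assumed in this section. We consider an equation
$$v-u=\partial M_1+\dots+\partial M_m,\qquad u,v\in A,\quad u\ne v,\quad M_i\in M(\alpha,\beta).\tag{$*$}$$
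By Lemma 2.3, it implies that $(u,v)\in\alpha\wedge\beta$.

Call a position of a matrix **positive** or **negative** according to its sign in $\partial$. Each negative position forms a side with each positive position. A **marking** is a subset of the $4m$ positions of $M_1,\dots,M_m$, so an element of $A$ may be marked in one position and unmarked in another.

Given a marking and maps $p,q:A\to A$, let $M_i[p,q]$ be the result of applying $p$ to the marked entries of $M_i$ and $q$ to the unmarked ones. We use the same notation for constant maps: if $s,t\in A$, then $M_i[s,t]$ has $s$ in the marked positions and $t$ elsewhere.

**LEMMA 3.1** *For every equation $(*)$ there are a marking, a congruence $\delta\in\{\alpha,\beta,\alpha\wedge\beta\}$ and an element $w\equiv_\delta u$ such that*

(1) *the signed sum of the marked entries is $v-u$;*

(2) *$M_i[s,t]\in M(\alpha,\beta)$ for all $i$ and all $(s,t)\in\delta$;*

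(3) *some $M_j$ has a side consisting of a marked negative entry $u$ and an unmarked positive entry $w$.*

**Proof:** Form a directed graph on $A$ by drawing, for each $i$, an arrow from each negative entry of $M_i$ to each positive entry of $M_i$. Let $\chi:\mathbb ZA\to\mathbb Z$ be the linear map that is $1$ on the elements reachable from $u$, including $u$ itself, and $0$ on the rest of $A$. If a negative entry of $M_i$ is reachable, then both positive entries are. Hence $\chi(\partial M_i)\ge0$ for all $i$, and $(*)$ gives $\chi(v)\ge\chi(u)=1$. So $v$ is reachable.

Choose a shortest path from $u$ to $v$, and for each of its arrows choose a side that gives rise to it. No two of these sides belong to the same $M_i$. Otherwise $M_i$ would supply an arrow from the start of the earlier one to the end of the later one, shortening the path.

The first arrow starts at a negative position of some $M_j$, with entry $u$. Consider the *other* side of $M_j$ through this position, and let $w$ be its positive entry. Transposition preserves signs. So, after transposing all the matrices and interchanging $\alpha$ and $\beta$ if necessary, we may assume that this side is a column. Then $u\equiv_\alpha w$.

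If $u\equiv_\beta w$, take $\delta=\alpha\wedge\beta$ and mark both positions of each side on the path. The signed sum telescopes, which gives (1). Each $M_i$ has either no marks or exactly one marked side, so $M_i[s,t]$ is a generator of $M(\alpha,\beta)$ whenever $(s,t)\in\delta$. This gives (2), and (3) holds by the choice of $w$.

If $u\not\equiv_\beta w$, take $\delta=\alpha$ and mark all entries in the $\beta$-class of $u$. Then (3) holds. This class contains $v$, so projecting $(*)$ onto the span of the class gives (1). Each row is entirely marked or entirely unmarked, so $M_i[s,t]$ is a generator of $M(\alpha,\beta)$ whenever $(s,t)\in\alpha$. This gives (2). $\square$

## 4 Applying a Taylor Term

We now use the marking to prove the main theorem, and then derive the two representations of abelian algebras.

A variety $\mathcal V$ satisfies a **nontrivial idempotent Mal'cev condition** if some finitely presented idempotent variety is interpretable in $\mathcal V$ but not in every variety. Taylor [9, Corollary 5.3] proved that such a $\mathcal V$ has a **Taylor term**. This is an $n$-ary term $f$ such that $\mathcal V$ satisfies $f(x,\dots,x)=x$ and, for each $k\le n$, an identity
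$$f(x_1,\dots,x_n)=f(y_1,\dots,y_n),\qquad x_l,y_l\in\{x,y\},\quad x_k=x,\quad y_k=y .$$

**LEMMA 4.1** *If $\mathbf A$ has a Taylor term and $[\alpha,\beta]_s=0$, then there is no equation $(*)$.*

**Proof:** Suppose otherwise, and choose $(*)$ with $m$ least among all choices of $u\neq v$. Take the marking, $\delta$, $w$ and $j$ from Lemma 3.1, and let $f$ be an $n$-ary Taylor term.

Fix $k\le n$. The $k$-th identity gives tuples $\mathbf s,\mathbf t\in\{u,w\}^n$ with $s_k=u$, $t_k=w$ and $f(\mathbf s)=f(\mathbf t)$. Put
$$p(x)=f(s_1,\dots,x,\dots,s_n),\qquad q(x)=f(t_1,\dots,x,\dots,t_n),$$
with $x$ in the $k$-th place, so that $p(u)=q(w)$. By Lemma 3.1 (2),
$$M_i[p,q]=f\big(M_i[s_1,t_1],\dots,M_i,\dots,M_i[s_n,t_n]\big)\in M(\alpha,\beta).$$
By Lemma 3.1 (1), the marked entries have signed sum $v-u$, so the unmarked entries have signed sum $0$. Apply the linear extension of $p$ to the first sum and that of $q$ to the second, and add:
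$$p(v)-p(u)=\partial M_1[p,q]+\dots+\partial M_m[p,q].\tag{$**$}$$
By Lemma 3.1 (3), one side of $M_j[p,q]$ has the equal entries $p(u)$ and $q(w)$. Since $[\alpha,\beta]_s=0$, the opposite side also has equal entries, and so $\partial M_j[p,q]=0$. Only $m-1$ summands remain in $(**)$. Minimality now forces $p(u)=p(v)$.

Let $h(x)=f(z_1,\dots,x,\dots,z_n)$, with $x$ in the $k$-th place and arbitrary $z_l\in\{u,v\}$. The elements $u,v,w$ lie in one $\delta$-class and $(u,v)\in\alpha\wedge\beta$, so
$$\begin{bmatrix}p(u)&p(v)\\h(u)&h(v)\end{bmatrix}\in M(\delta,\alpha\wedge\beta)\subseteq M(\alpha,\beta)\cup M(\beta,\alpha).$$
The top entries are equal, and therefore $h(u)=h(v)$.

Thus the restriction of $f$ to $\{u,v\}^n$ does not depend on its $k$-th variable. As $k$ was arbitrary, $u=f(u,\dots,u)=f(v,\dots,v)=v$, a contradiction. $\square$

**THEOREM 4.2** (Kearnes and Szendrei) *Let $\mathbf A$ belong to a variety satisfying a nontrivial idempotent Mal'cev condition. Then $[\alpha,\beta]_s=[\alpha,\beta]_\ell$ for all congruences $\alpha,\beta$ of $\mathbf A$.*

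**Proof:** Put $\sigma=[\alpha,\beta]_s$. Lemma 2.3 gives $\sigma\le[\alpha,\beta]_\ell\le\alpha\wedge\beta$. The quotient map $\mathbf A\to\mathbf A/\sigma$ carries $M(\alpha,\beta)$ onto $M(\alpha/\sigma,\beta/\sigma)$, because it does so on generators. Hence $[\alpha/\sigma,\beta/\sigma]_s=0$.

If some pair $(u,v)\in[\alpha,\beta]_\ell$ were outside $\sigma$, then Lemma 2.3 would give an equation $(*)$ whose image is an equation $(*)$ over $\mathbf A/\sigma$. This contradicts Lemma 4.1. $\square$

An algebra is **abelian** if $[1,1]=0$, or equivalently $[1,1]_s=0$. It is **affine** if it is polynomially equivalent to a module, and **quasi-affine** if it embeds in a reduct of an affine algebra.

**COROLLARY 4.3** *Every abelian algebra in a variety satisfying a nontrivial idempotent Mal'cev condition is quasi-affine.*

**Proof:** Take $\alpha=\beta=1$ and fix $o\in A$. By Theorem 4.2 and Lemma 2.3, the map $a\mapsto a-o+N$ from $A$ to $\mathbb ZA/N$ is injective. Identify $A$ with its image, so that $o=0$. This image generates the subgroup $H$ of cosets with coefficient sum $0$.

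Let $g$ be an $n$-ary term. The linear extension of $x\mapsto g(o,\dots,x,\dots,o)$, with $x$ in the $k$-th place, preserves $N$ and coefficient sums. It therefore induces an endomorphism $r_k$ of $H$. Modulo $N$, the difference $g(\dots,x,\dots)-g(\dots,o,\dots)$ is independent of the other arguments, since two such differences differ by some $\partial M$. So it always equals $r_kx$. Changing the arguments one at a time, we obtain
$$g(x_1,\dots,x_n)=g(0,\dots,0)+r_1x_1+\dots+r_nx_n\qquad(x_1,\dots,x_n\in A).$$
Thus every operation of $\mathbf A$ is the restriction of a polynomial of the $\operatorname{End}(H)$-module $H$. $\square$

The refinement in [4, Theorem 4.10] uses a second standard term, supplied by Hobby and McKenzie [3, Lemma 9.5]. Suppose that a variety satisfies an idempotent Mal'cev condition that fails in semilattices. Then it has an idempotent $n$-ary term $f$ such that, for each nonempty $K\subseteq\{1,\dots,n\}$, it satisfies an identity $f(x_1,\dots,x_n)=f(y_1,\dots,y_n)$ with $\{x_k:k\in K\}\ne\{y_k:k\in K\}$. Here the $x_k$ and $y_k$ are variables, not necessarily distinct. We follow the substitution argument of [4], which can be carried out directly in $H$.

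**COROLLARY 4.4** *If a variety satisfies an idempotent Mal'cev condition that fails in semilattices, then its abelian algebras are affine.*

**Proof:** Keep the notation of the preceding proof. Let $I$ be the set of $r\in\operatorname{End}(H)$ for which $d_r(x,y,z)=x+r(y-z)$ restricts to a term operation of $\mathbf A$. This is an additive subgroup, since $0\in I$ and $d_r(d_{r'}(x,z,y),y,z)=d_{r-r'}(x,y,z)$.

Write the Hobby–McKenzie term as $f=\sum r_kx_k$. Since $f$ is idempotent and $A$ generates $H$, we have $\sum r_k=1$. Suppose that $K=\{k:r_k\notin I\}$ is nonempty, and take the identity for $K$. After interchanging its sides if necessary, there is $j\in K$ with $x_j\notin\{y_k:k\in K\}$. Setting every variable other than $x_j$ to $0$ shows that
$$r:=\sum_{k:\,x_k=x_j}r_k=\sum_{k:\,y_k=x_j}r_k\in I .$$
In $f$, put $y$ in place $j$, put $z$ in the other places $k$ with $x_k=x_j$, and put $x$ elsewhere. The result is the term operation $g(x,y,z)=x+r_j(y-z)+r(z-x)$. Then $d_r(g(x,y,z),x,z)=x+r_j(y-z)$, so $r_j\in I$, a contradiction.

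Hence every $r_k$ is in $I$, and so is $1$. Thus $x+y-z$ is a term operation of $\mathbf A$, and $A=H$. It follows that $\mathbf A$ is polynomially equivalent to $H$ as a module over the ring generated by the coefficients of its terms. $\square$

## 5 Further Remarks

On the way to their theorem, Kearnes and Szendrei prove a statement about arbitrary algebras [4, Theorem 3.4]. Our proof does not pass through it, but it too follows from the marking.

**THEOREM 5.1** *Suppose that $[\alpha,\beta]_s=0<[\alpha,\beta]_\ell$. Then there are $\delta\in\{\alpha,\beta,\alpha\wedge\beta\}$ and distinct pairs $(u,w),(v,w)\in\delta$, with $(u,v)\in\alpha\wedge\beta$, such that the following holds. In the subalgebra of $\mathbf A^2$ with universe $\delta$, the diagonal is a union of classes of the congruence generated by $\langle(u,w),(v,w)\rangle$.*

**Proof:** Choose $(*)$ with $m$ least and apply Lemma 3.1. A unary polynomial of the subalgebra $\delta$ has the form $(x,y)\mapsto(p(x),q(y))$, where $p(x)=g(x,\mathbf s)$ and $q(y)=g(y,\mathbf t)$ for a term $g$ and pairs $(s_l,t_l)\in\delta$. It suffices to show that $p(u)=q(w)$ if and only if $p(v)=q(w)$.

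As in Lemma 4.1, each $M_i[p,q]$ lies in $M(\alpha,\beta)$ and $(**)$ holds. Write $\partial M_j[p,q]=q(w)-p(u)+e$, where $e$, a difference of two elements of $A$, comes from the opposite side. Since $[\alpha,\beta]_s=0$, we have $p(u)=q(w)$ if and only if $e=0$. Also
$$\big(p(v)-q(w)\big)-e=\sum_{i\ne j}\partial M_i[p,q].$$
By the minimality of $m$, if either of the differences $p(v)-q(w)$ and $e$ is zero, then so is the other. $\square$
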